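\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bG}{\mathbf G}
\newcommand{\sS}{\mathsf S}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\Ks}{K_\star}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{Computational Sample Complexity of Correlation Detection\\ in \ER{} Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

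\begin{document}
\maketitle

\begin{abstract}
We ask how much of two \ER{} graphs an efficient algorithm must observe in order to decide whether they are correlated through a hidden permutation. For induced subgraph sampling we give a test and a low-degree lower bound that match. At edge density $n^{-a}$, $0<a<1$, and any fixed correlation in $(0,1)$, detection takes polynomial time once the sample size is of order $n/(\log n)^{(1-a)/(2a)}$, and polynomials of degree $O(\log n)$ fail below this order. We then show that adaptive sampling breaks this barrier. A snowball sample of $n^{1-c}$ vertices supports a polynomial-time test, whereas polynomials of degree $O(\log n)$ fail for every non-adaptive design that inspects $n^{2-c}$ vertex pairs. The tests grow a rare subgraph in both graphs, one vertex at a time. The main lower bound replaces conditioning by an explicit signed weight.
\end{abstract}

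\tableofcontents

\section{Introduction}

Two networks often describe the same individuals under unrelated labels. This happens with accounts on different social platforms~\cite{NS09} and with proteins of related species~\cite{SXB08}. Graph alignment seeks the hidden correspondence, and correlation detection asks whether there is one at all. Both tasks are usually studied in the following model~\cite{PG11}, where $\cG(n,p)$ denotes the \ER{} law. We assume $0<p\le 1/2$ and $0<\rho<1$ throughout.

\begin{definition}[Correlated \ER{} graphs]
Draw a uniform permutation $\pi$ of $[n]$. A pair of graphs $(\bG_1,\bG_2)$ on $[n]$ has law $\cG(n,p,\rho)$ if, given $\pi$, the pairs of edge indicators $(\bG_1(uv),\bG_2(\pi(u)\pi(v)))$ are independent, and each consists of two Bernoulli$(p)$ variables with correlation $\rho$.
\end{definition}

The two hypotheses to be distinguished are:
\begin{itemize}
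\item $\cH_0$: $\bG_1$ and $\bG_2$ are independent draws from $\cG(n,p)$;
\item $\cH_1$: $(\bG_1,\bG_2)$ is drawn from $\cG(n,p,\rho)$.
\end{itemize}
A test \emph{achieves detection} if both of its error probabilities tend to zero as $n\to\infty$. Tests may depend on the parameters of the model.

\subsection{Graph sampling}

A large network is seldom seen in full. We consider three ways of observing part of it.
\begin{itemize}
\item \emph{Induced subgraph sampling.} A uniform set of $s$ vertices is chosen independently in each graph, and the induced subgraphs $G_1,G_2$ are observed.
\item \emph{Non-adaptive designs.} An arbitrary set of vertex pairs is fixed in advance, and their edge indicators are observed.
\item \emph{Snowball sampling}~\cite{Goo61}. Sampling a vertex reveals its neighbors. An initial set of vertices is sampled at random, and every later vertex is chosen among the neighbors of vertices already sampled.
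\end{itemize}
We write $\cQ$ and $\cP$ for the laws of the observations under $\cH_0$ and $\cH_1$.

Huang and Yang~\cite{HY26} found the information-theoretic threshold for induced subgraph sampling, with its leading constant. It has order $s^2\asymp n\log n/I$, where $I$ is the mutual information of a pair of corresponding edge indicators. Their tests search through all partial alignments of about $s^2/n$ vertices. This leaves open how many samples are needed under a time budget. We know of no earlier polynomial-time test for any $s=o(n)$.

\subsection{Main results}

As in~\cite{HY26}, let $p=n^{-a+o(1)}$ and $\gamma\triangleq\rho(1-p)/p=n^{b+o(1)}$ with constants $b\le a<1$. Two corresponding edges are both present with probability
\[
q\triangleq p^2(1+\gamma),\qquad\text{and we set}\qquad \bar\rho\triangleq q/p\in[\rho,1].
\]
Our lower bounds concern polynomials in the observed edge indicators. We say that \emph{degree $D$ fails} if, uniformly over all polynomials $f$ of degree at most $D$,
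\begin{equation}\label{eq:fail}
|\E_\cP f-\E_\cQ f|\le o(1)\,\bigl(\sd_\cP(f)+\sd_\cQ(f)\bigr),
\end{equation}
where $\sd$ is the standard deviation. This excludes even weak separation in the sense of~\cite{BAH22}. Degree $O(\log n)$ is the customary proxy for polynomial time, and degree $D$ for time $\exp(D)$, up to logarithmic factors in the exponent~\cite{Hop18}.

We begin with induced subgraph sampling and strong signals, $b>0$. Here $\bar\rho=(1+o(1))\rho$, and the information-theoretic threshold is $s^2\asymp n/q$. Define
\begin{equation}\label{eq:Kstar}
\mu\triangleq\frac{\log n}{\log(1+\gamma)},\qquad
\Ks\triangleq\Bigl(\frac{n^2}{s^2\,\bar\rho^{\,2\mu}}\Bigr)^{1/(\mu-1)} .
\end{equation}

\begin{theorem}[Strong signal]\label{thm:strong}
Let $b>0$, and suppose that $s^2q\ge n^{1+\delta}$ for a constant $\delta\in(0,1)$. There are constants $C,c>0$, depending only on $b$ and $\delta$, such that the following hold.
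\begin{enumerate}
\item[(i)] A test with running time $n^{C}\exp(C\Ks)$ achieves detection.
\item[(ii)] If $\rho\le1-\delta$ and $\Ks\to\infty$, then degree $c\Ks$ fails.
\end{enumerate}
\end{theorem}

For $s=n^{\sigma+o(1)}$ we have
\begin{equation}\label{eq:exponent}
\Ks=n^{2(a-b\sigma)/(1-b)+o(1)}.
\end{equation}
As $\sigma$ decreases to the information-theoretic threshold $(1+2a-b)/2$, this exponent rises to $2a-b$, which is the exponent of the exhaustive search in~\cite{HY26}. At the other end, Theorem~\ref{thm:strong} locates the polynomial-time threshold up to a constant factor.

\begin{corollary}[Polynomial time]\label{cor:poly}
Let $p=n^{-a}$ with $0<a<1$, and let $(\log n)^{-O(1)}\le\rho\le1-\Omega(1)$. A polynomial-time test achieves detection if
\[
\rho^2(s/n)^{2a}\gtrsim(\log n)^{-(1-a)}.
\]
If instead $\rho^2(s/n)^{2a}=o((\log n)^{-(1-a)})$, then degree $O(\log n)$ fails.
\end{corollary}

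For fixed $\rho$, the computational sample complexity is therefore $n/(\log n)^{(1-a)/(2a)}$, against the information-theoretic value $n^{(1+a)/2}$. With $s=n$, the corollary gives polynomial-time detection down to $\rho\asymp(\log n)^{-(1-a)/2}$. The earlier polynomial-time tests reviewed below need $\rho$ bounded away from zero.

Weak signals are simpler, and the sample size hardly affects the cost.

\begin{theorem}[Weak signal]\label{thm:weak}
Let $b\le0$.
\begin{enumerate}
\item[(i)] If $s^2\ge20n\log n/I$, a test with running time $\exp(O(\log^2n/I))$ achieves detection.
\item[(ii)] If $s=o(n)$, then degree $\log^2(n/s)/(2\rho^2)$ fails.
\end{enumerate}
\end{theorem}

The logarithm of the time in (i) and the degree in (ii) are both $n^{2(a-b)+o(1)}$, which continues~\eqref{eq:exponent} through $b=0$. They agree up to a constant factor when $\gamma=O(1)$, so that $I\asymp\rho^2$, and $s\le n^{1-\Omega(1)}$.

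By Corollary~\ref{cor:poly}, an induced sample that omits all but a polynomially small part of the data is of no use to polynomials of logarithmic degree. Our last theorem shows that the same is true of every non-adaptive design, and that an adaptive design escapes this obstruction.

\begin{theorem}[Adaptivity gap]\label{thm:adaptive}
\leavevmode
\begin{enumerate}
\item[(i)] For every $a\in(0,1)$ there is $c>0$ with the following property. If $p=n^{-a+o(1)}$ and $\rho\ge(\log n)^{-o(1)}$, then a polynomial-time test achieves detection from snowball samples of at most $n^{1-c}$ vertices in each graph.
\item[(ii)] Let $c>0$ be any constant, and let $M$ be any fixed set of at most $n^{2-c}$ vertex pairs. If $\bG_1$ is observed only on $M$, then degree $O(\log n)$ fails for all $p$ and $\rho$, even when $\bG_2$ is observed in full.
\end{enumerate}
\end{theorem}

The test in (i) inspects at most $n^{2-c}$ pairs of each graph, and it explores each graph without looking at the other. If $\rho$ is fixed and the same budget is spent on induced subgraphs, then degree $n^{\Omega(1)}$ fails by Theorem~\ref{thm:strong}.

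\begin{remark}[Scope of the lower bounds]
The lower bounds are unconditional statements about polynomials. For general algorithms they are evidence only, since the general low-degree conjecture has counterexamples~\cite{Mao26}. No result below assumes a conjecture.
\end{remark}

\subsection{Related work}

\emph{Information-theoretic results.}
The detection threshold for fully observed graphs is due to Wu, Xu and Yu~\cite{WXY23} and to Ding and Du~\cite{DD23}. Sampling is treated in~\cite{HY26} and, for Gaussian weights, in~\cite{HY25a}. A first version of~\cite{HY26} also discussed counting tests and low-degree evidence in the sampled model. Alignment of partially overlapping graphs is studied in~\cite{HSY24}, which leaves the computational questions open.

\emph{Efficient algorithms.}
Barak, Chou, Lei, Schramm and Sheng~\cite{BCL19} introduced tests based on a large family of rare subgraphs. These run in polynomial time for constant $\rho$ in certain density ranges, and in quasi-polynomial time for $\rho\ge(\log n)^{-o(1)}$. Tree counting works when $\rho^2$ exceeds Otter's constant~\cite{MWXY24}. At polynomial average degree every fixed $\rho$ can be handled~\cite{DL23}; see also~\cite{HY25b}. Huang, Jiao, Li and Li~\cite{HJLL26} recently matched dense geometric graphs at every fixed correlation by counting paths whose vertices are joined to guessed seeds. These works observe the whole graphs.

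Our tests follow the rare-subgraph principle of~\cite{BCL19}. The subgraphs resemble the decorated paths of~\cite{HJLL26}, but earlier vertices of the path play the role of the seeds, so the number of seeds can grow without a factor $n$ being paid for each. Rounding a real edge density along a path is an idea from~\cite{BCC10}. Growing a partial alignment by small extensions appears in~\cite{DDG24}. Our existence proof counts overlaps by connected components, as in~\cite{Rio00,KNP21}, and boosts a second moment bound by concentration, as in~\cite{Fri90}.

\emph{Computational hardness.}
For fully observed graphs, Ding, Du and Li~\cite{DDL23} gave a lower bound at degree $O(1/\rho)$, and a much stronger one below Otter's threshold when $np=n^{o(1)}$. Degree $o(\rho^{-2})$ is excluded for geometric graphs in~\cite{HJLL26}. Bogdanov, Jones, Rosen and Zadik~\cite{BJRZ24} proved a bound similar to Theorem~\ref{thm:weak}(ii) for a planted random subgraph of a dense graph. Mardia, Verchand and Wein~\cite{MVW24} studied non-adaptive designs for planted clique. In sparse problems, rare dense subgraphs make the usual low-degree calculation diverge, and~\cite{DDL23,DMW25} remove them by conditioning. We use a signed weight instead. It is a dual certificate, related in spirit to those of Sohn and Wein~\cite{SW25} for estimation.

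\subsection{Notation}

We put $\theta\triangleq s/n$ and $r\triangleq s^2/n$. Since $(1+\gamma)^\mu=n$, definition~\eqref{eq:Kstar} is equivalent to
\begin{equation}\label{eq:Kid}
rq\,(\Ks q)^{\mu-1}=1 .
\end{equation}
The overlap $\sS\triangleq V(G_1)\cap\pi^{-1}(V(G_2))$ has a hypergeometric size with mean $r$ and variance at most $r$. Hence $|\sS|\ge r/2$ with probability $1-o(1)$ when $r\to\infty$. The \emph{intersection graph} consists of the pairs $e$ with $\bG_1(e)=\bG_2(\pi(e))=1$. Given $\pi$, it has law $\cG(n,q)$ under $\cH_1$. We identify an edge set $S$ with the graph it spans, and write $v(S)$ for its number of vertices. Finally, $(n)_v=n(n-1)\cdots(n-v+1)$, and $n$ is always large.

\section{Chains in the intersection graph}\label{sec:chains}

Suppose that a common subgraph on about $K$ vertices is extended by a vertex joined to its last vertex and to $d$ earlier ones. There are about $rq(Kq)^d$ correct extensions, and about $s^2p^2(Kp^2)^d$ extensions that are common by chance. By~\eqref{eq:Kid}, both numbers equal one when $d=\mu-1$ and $K=\Ks$. For larger $K$, a suitable $d$ keeps correct extensions alive while chance extensions die out. In this section we realize such a fractional $d$ by rounding.

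Assume that $b>0$ and $rq\ge n^\delta$. Fix integers $\Delta\triangleq\lceil2/(\delta b)\rceil+1$ and $h\ge2\Delta+1$. Let $K\to\infty$ be an integer with $\Ks\le K=O(\Ks+\log n)$, let $3\le\Lambda\le\log n$, and put
\[
N\triangleq\lfloor r/2\rfloor,\qquad \beta\triangleq\frac1{Kq},\qquad m\triangleq\lfloor K/\log n\rfloor .
\]
We have $\Ks q\le n^{-\delta/(\mu-1)}$ by~\eqref{eq:Kid}, and $1/n\le q\le p\le1/(1+\gamma)$. Therefore
\begin{equation}\label{eq:beta}
n^{\delta b/2}\le\beta\le n,\qquad K\le N/2,\qquad Nq\ge\Lambda .
\end{equation}
For $h<t\le K$ define
\[
\nu_t\triangleq\max\Bigl\{0,\ \frac{\log[(Nq/\Lambda)(t/K)^\Delta]}{\log\beta}\Bigr\},\qquad
L_t\triangleq\Bigl\lfloor\sum_{h<j\le t}\nu_j\Bigr\rfloor,\qquad d_t\triangleq L_t-L_{t-1},
\]
with $L_h=0$. By~\eqref{eq:beta}, $\nu_t\le\Delta-1$, and so $0\le d_t\le\Delta$.

\begin{definition}[Shapes and chains]
For $h\le i\le K$, an \emph{$i$-shape} is a graph on $[i]$ with the following edges: for each $t\in(h,i]$, the \emph{path edge} $\{t-1,t\}$ and $d_t$ \emph{chords} $\{j,t\}$ with $j\le t-2$. An \emph{$i$-chain} in a graph $G$ is an $i$-shape $J$ together with distinct vertices $x_1,\dots,x_i$ such that $x_jx_t\in E(G)$ for all $\{j,t\}\in J$.
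\end{definition}

There are at most $K^{L_i}$ shapes on $[i]$. Each has $E_i\triangleq i-h+L_i\le(\Delta+1)K$ edges, and none of these lies inside $[h]$.

\begin{lemma}\label{lem:profile}
Let $w_t\triangleq[Nq(tq)^{d_t}]^{-1}$. For every interval $U\subseteq(h,K]$ of integers,
\begin{equation}\label{eq:interval}
\prod_{t\in U}w_t\le\beta\Lambda^{-|U|},
\end{equation}
and the factor $\beta$ may be omitted if $U$ starts at $h+1$. Moreover, for $h\le i\le K$,
\begin{equation}\label{eq:chords}
\beta^{L_i+1}\ge(rq)^{i-h}\Lambda^{-(\Delta+2)K}.
\end{equation}
\end{lemma}

\begin{proof}
If $\nu_t=0$, then $d_t=0$ and $w_t\le1/\Lambda$. If $\nu_t>0$, then $w_t\le(Nq)^{-1}\beta^{d_t}(K/t)^\Delta=\beta^{d_t-\nu_t}/\Lambda$. The sum of $d_t-\nu_t$ over an interval is less than one, and it is nonpositive if the interval starts at $h+1$. This proves the first claim. For the second, use $L_i+1\ge\sum_{h<t\le i}\nu_t$, $N\ge r/3$ and $\prod_{t\le K}(t/K)\ge e^{-K}$ to get
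\[
\beta^{L_i+1}\ge(rq)^{i-h}(3\Lambda)^{-K}e^{-\Delta K}.\qedhere
\]
\end{proof}

We first show that long chains exist at density $q$. Let $W$ be a set of $N$ vertices. In the \emph{free} setting, $\Gamma\sim\cG(N,q)$ is a graph on $W$. In the \emph{rooted} setting there are $h$ further vertices $x_1,\dots,x_h$, and each pair that meets $W$ is an edge of $\Gamma$ independently with probability $q$.

\begin{proposition}\label{prop:exist}
There is a constant $\Lambda_0\ge3$, depending only on $\Delta$, such that each of the following holds with probability $1-o(1)$.
\begin{enumerate}
\item[(i)] In the free setting with $\Lambda=\Lambda_0$, adding at most $m$ edges to $\Gamma$ produces a $K$-chain.
\item[(ii)] In the rooted setting with $\Lambda\to\infty$ and $K\le\log n$, the graph $\Gamma$ has a $K$-chain that begins with $x_1,\dots,x_h$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:exist}. We next show that independent graphs share few chains. Let $\mathcal Z_i$ be the set of triples $(J,x,y)$ in which $J$ is an $i$-shape, $x$ and $y$ are sequences of $i$ distinct vertices of $G_1$ and $G_2$, and all but at most $m$ edges $\{j,t\}\in J$ satisfy $G_1(x_jx_t)=G_2(y_jy_t)=1$.

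\begin{proposition}\label{prop:null}
There is a constant $C_0$, depending only on $b,\delta,h$, such that for $h\le i\le K$,
\[
\E_\cQ|\mathcal Z_i|\le e^{C_0(K\log\Lambda+\log n)}\,(\Ks/K)^{(1-b)(i-h)/2}.
\]
\end{proposition}

\begin{proof}
Put $R=K\log\Lambda+\log n$. Since $p^{-2m}\le e^{2K}$, a union bound over the exceptional edges gives
\[
\E_\cQ|\mathcal Z_i|\le s^{2i}K^{L_i}2^{E_i}p^{2(E_i-m)}\le e^{O(R)}(s^2p^2)^{i-h}(Kp^2)^{L_i}.
\]
Write $1+\gamma=\beta^\xi$, where $0<\xi\le2/(\delta b)$ by~\eqref{eq:beta}. Then $s^2p^2=rq\,\beta^{\xi(\mu-1)}$ and $Kp^2=\beta^{-1-\xi}$. By~\eqref{eq:chords} and~\eqref{eq:Kid},
\[
\E_\cQ|\mathcal Z_i|\le e^{O(R)}\Bigl(\frac{\beta^{\mu-1}}{rq}\Bigr)^{\xi(i-h)}=e^{O(R)}(\Ks/K)^{\xi(\mu-1)(i-h)}.
\]
Finally, $\xi(\mu-1)=\log(n/(1+\gamma))/\log\beta\ge(1-b)/2$.
\end{proof}

\section{Computational lower bounds}

The sampled vertex sets are independent of the graphs, so we regard them as fixed. For $x\in\{0,1\}$ put $\bar x=(x-p)/\sqrt{p(1-p)}$. For sets $S_1,S_2$ of observed pairs, let
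\[
\phi_{S_1,S_2}\triangleq\prod_{e\in S_1}\overline{G_1(e)}\prod_{e\in S_2}\overline{G_2(e)} .
\]
Those with $|S_1|+|S_2|\le D$ form an orthonormal basis, under $\cQ$, of the polynomials of degree at most $D$. As in~\cite{MWXY24,DDL23}, conditioning on $\pi$ gives
\begin{equation}\label{eq:fourier}
\E_\cP\phi_{S_1,S_2}=\rho^{|S_1|}\,\P[\pi(S_1)=S_2].
\end{equation}
The probability vanishes unless $S_1$ and $S_2$ are copies of the same graph $H$. In that case it is $1/N_n(H)$, where $N_n(H)=(n)_{v(H)}/|\mathrm{Aut}(H)|$ counts the copies of $H$ in the complete graph on $n$ vertices. For induced subgraph sampling, the squares of~\eqref{eq:fourier} over all pairs of copies of $H$ thus add up to
\begin{equation}\label{eq:weight}
\rho^{2|H|}\Bigl(\frac{N_s(H)}{N_n(H)}\Bigr)^2\le\rho^{2|H|}\theta^{2v(H)} .
\end{equation}

\subsection{A signed substitute for conditioning}

\begin{lemma}\label{lem:signed}
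Let $g$ be a real function of $(\pi,G_1,G_2)$ with $\E_\cP g=1$. If
\[
\Var_\cP(g)=o(1)\qquad\text{and}\qquad\sum_{1\le|S_1|+|S_2|\le D}\bigl(\E_\cP[g\,\phi_{S_1,S_2}]\bigr)^2=o(1),
\]
then degree $D$ fails.
\end{lemma}

\begin{proof}
Write $\E_\cP f-\E_\cQ f=-\operatorname{Cov}_\cP(g,f)+(\E_\cP[gf]-\E_\cQ f)$. The first term has absolute value at most $\sd_\cP(g)\sd_\cP(f)$. For the second, expand $f$ in the orthonormal basis. The constant term cancels, and the Cauchy--Schwarz inequality bounds the rest by $o(1)\sd_\cQ(f)$.
\end{proof}

Conditioning on a likely event corresponds to taking a normalized indicator for $g$. This creates nonzero coefficients for non-isomorphic $S_1,S_2$, which are hard to control. A weight that may be negative can delete the unwanted coefficients and leave all others unchanged.

\subsection{Weak signal}

\begin{proof}[Proof of Theorem~\ref{thm:weak}(ii)]
Take $g=1$ and $D=\log^2(1/\theta)/(2\rho^2)$. There are at most $(v^2/2)^j/j!$ graphs with $v$ vertices and $j$ edges. Since $j!\le D^j$ for $j\le D$, every $x>0$ satisfies
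\[
\sum_{j\le D}\frac{x^j}{j!}\le\sum_j\frac{(xD)^j}{(j!)^2}\le e^{2\sqrt{xD}} .
\]
By~\eqref{eq:weight}, the sum in Lemma~\ref{lem:signed} is at most $\sum_{v\ge2}\theta^{2v}e^{\rho v\sqrt{2D}}=\sum_{v\ge2}\theta^v=o(1)$.
\end{proof}

\subsection{Strong signal: removing dense subgraphs}

Call an edge set $S$ \emph{dense} if $|S|>\mu\,v(S)$, and \emph{admissible} if it has no dense subset. Define
\[
\lambda(B)\triangleq\sum_{S\subseteq B}(-1)^{|B\setminus S|}\mathbf 1\{S\text{ is admissible}\}.
\]
Then $\lambda(\emptyset)=1$, $|\lambda(B)|\le2^{|B|}$, and M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\sum_{B\subseteq S}\lambda(B)=\mathbf 1\{S\text{ is admissible}\}.
\end{equation}

\begin{lemma}\label{lem:support}
If $\lambda(B)\ne0$, then every connected component of $B$ is dense.
\end{lemma}

\begin{proof}
Suppose that some $e\in B$ lies in no minimal dense subset of $B$. Adding or removing $e$ then preserves admissibility of subsets of $B$, so the terms of $\lambda(B)$ cancel in pairs. Hence $B$ is a union of minimal dense sets. The excess $\mathrm{ex}(S)=|S|-\mu v(S)$ is additive over components, so minimal dense sets are connected, and each component of $B$ is a union of them. If $T$ is minimal dense and $T\not\subseteq S$, then $\mathrm{ex}(S\cap T)\le0$, and
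\[
\mathrm{ex}(S\cup T)\ge\mathrm{ex}(S)+\mathrm{ex}(T)-\mathrm{ex}(S\cap T)>\mathrm{ex}(S).
\]
By induction, every nonempty union of minimal dense sets is dense.
\end{proof}

A pair $(X,Y)$ of corresponding edge indicators has likelihood ratio $\ell(X,Y)=1+\rho\bar X\bar Y$ with respect to an independent pair. Let
\[
\psi(X,Y)\triangleq\bar X\bar Y/\ell(X,Y).
\]
For the correlated pair and $i,j\in\{0,1\}$, a change of measure shows that
\begin{equation}\label{eq:dual}
\E[\psi\,\bar X^i\bar Y^j]=\mathbf 1\{i=j=1\}.
\end{equation}
If $\rho\le1-\delta$, then, because $\rho\le q/p$,
\begin{equation}\label{eq:psi}
\rho^2\,\E\psi^2=\rho^2\Bigl(\frac{(1-p)^2}{1+\gamma}+\frac{2p(1-p)}{1-\rho}+\frac{p^2}{\ell(0,0)}\Bigr)\le\frac{4q}\delta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:strong}(ii)]
Let $D=\lfloor c\Ks\rfloor$. We apply Lemma~\ref{lem:signed} with
\[
g\triangleq\sum_{B\subseteq\binom\sS2,\ |B|\le D}\lambda(B)\,\rho^{|B|}\prod_{e\in B}\psi\bigl(G_1(e),G_2(\pi(e))\bigr).
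\]

\emph{The coefficients.} Fix $\pi$ and let $|S_1|+|S_2|\le D$. By independence and~\eqref{eq:dual}, the term $B$ contributes to $\E_\cP[g\phi_{S_1,S_2}\mid\pi]$ only if $\pi(S_1)=S_2$ and $B\subseteq S_1$. Its contribution is then $\lambda(B)\rho^{|B|}\rho^{|S_1\setminus B|}$. Hence $\E_\cP[g\mid\pi]=1$, and~\eqref{eq:mobius} gives
\[
\E_\cP[g\,\phi_{S_1,S_2}]=\mathbf 1\{S_1\text{ is admissible}\}\,\E_\cP\phi_{S_1,S_2}.
\]
The weight $\rho^{2|H|}\theta^{2v(H)}$ in~\eqref{eq:weight} is multiplicative over components. Let $\Sigma_1$ be its sum over the connected unlabeled admissible graphs with $2\le v\le D$ vertices. If $\Sigma_1<1$, the sum in Lemma~\ref{lem:signed} is at most $\sum_{j\ge1}\Sigma_1^j$.

There are at most $4^v$ unlabeled trees on $v$ vertices. So the number of connected unlabeled graphs with $v$ vertices and $v-1+k$ edges is at most $4^v(v^2/2)^k/k!\le4^ve^{v/2}v^k\le7^vv^k$. Admissibility forces $k\le(\mu-1)v+1$. Bounding the geometric sum over $k$ by its extreme terms,
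\begin{align*}
\Sigma_1&\le\sum_{v=2}^D7^v\theta^{2v}\rho^{2(v-1)}\sum_{0\le k\le(\mu-1)v+1}(\rho^2v)^k\\
&\le\sum_{v=2}^D(\mu v+2)\Bigl[7^v(\theta\rho)^{2(v-1)}+v\bigl(7\theta^2\rho^{2\mu}v^{\mu-1}\bigr)^v\Bigr].
\end{align*}
By~\eqref{eq:Kstar}, $(\theta\rho)^{2\mu}\le\theta^2\rho^{2\mu}\le\Ks^{-(\mu-1)}\to0$. Choose $c$ with $7c^{\mu-1}\le1/2$ for all large $n$, which is possible since $\mu\to1/b>1$. Dominated convergence gives $\Sigma_1=o(1)$.

\emph{The variance.} Given $\pi$, the terms of $g$ are orthogonal. Any $v$ given vertices of $G_1$ all lie in $\sS$ with probability at most $\theta^v$. Put $C_2=16/\delta$. By~\eqref{eq:psi} and Lemma~\ref{lem:support},
\[
\Var_\cP(g)\le e^{\Sigma_2}-1,\qquad\Sigma_2\triangleq\sum_B\theta^{v(B)}(C_2q)^{|B|},
\]
where $B$ ranges over the connected dense edge sets on $V(G_1)$ with $|B|\le D$. For $j>\mu v$, the number of such sets with $v$ vertices and $j$ edges is at most $(es/v)^v(ev^2/2j)^j\le(es/v)^v(2v)^j$. Also $Dq\le\Ks q=o(1)$. Summing over $j$ and using $s\theta=r$ and~\eqref{eq:Kid},
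\[
\Sigma_2\le2\sum_{v=2}^D\Bigl(\frac{er}v\Bigr)^v(2C_2vq)^{\mu v}
=2\sum_{v=2}^D\Bigl[e(2C_2)^\mu(v/\Ks)^{\mu-1}\Bigr]^v .
\]
After decreasing $c$, the bracket is at most $1/2$. Dominated convergence gives $\Sigma_2=o(1)$.
\end{proof}

\subsection{Non-adaptive designs}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}(ii)]
Take $g=1$ and $D=O(\log n)$. By~\eqref{eq:fourier}, the sum in Lemma~\ref{lem:signed} is at most $\sum_H\P[\text{a uniform copy of }H\text{ lies in }M]$, over the unlabeled graphs with between $1$ and $D$ edges and no isolated vertices. If a maximum matching of $H$ has $k$ edges, the probability is at most $(2|M|)^k/(n)_{2k}\le(8n^{-c})^k$.

The $2k$ vertices of this matching cover all edges of $H$. Thus $H$ is determined by the graph on these vertices and by the multiset of neighborhoods of the other vertices. This gives two bounds on the number of such $H$. The first is $2^{2k^2}(D+1)^{4^k}$, which is $n^{o(1)}$ for each fixed $k$. For the second, list the inner edges, a separator, and then each neighborhood followed by a separator. After padding, this is a word of length $2D+1$ in $2k+1$ symbols. Hence there are at most $(2k+1)^{2D+1}$ graphs, which is at most $n^{ck/2}$ once $k$ exceeds a constant. The sum is therefore at most $\sum_{k\ge1}(8n^{-c/2})^k=o(1)$.
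\end{proof}

\section{Computational upper bounds}

\subsection{Small partial alignments for weak signals}

We use the log-likelihood statistic of~\cite{HY26}, but only on the smallest alignments that suffice.

\begin{proof}[Proof of Theorem~\ref{thm:weak}(i)]
Let $k=\lceil8\log n/I\rceil+1$. For sequences $x,y$ of $k$ distinct vertices of $G_1,G_2$, put
\[
T(x,y)=\sum_{i<j}\log\ell\bigl(G_1(x_ix_j),G_2(y_iy_j)\bigr).
\]
Declare $\cH_1$ if $T(x,y)\ge3k\log n$ for some $x,y$. This takes time $n^{2k+O(1)}$. Since $\E_\cQ e^{T(x,y)}=1$, the type I error is at most $n^{2k}n^{-3k}$.

Under $\cP$ we have $|\sS|\ge k$ with probability $1-o(1)$. Take $x$ in $\sS$ and $y=\pi(x)$. The mean of $T(x,y)$ is $\binom k2I\ge4k\log n$. By Lemma~\ref{lem:aux}(a), its variance is at most $2+\log(1+\gamma)=O(\log n)$ times its mean. Chebyshev's inequality bounds the probability of $T(x,y)<3k\log n$ by $O(1/k)=o(1)$.
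\end{proof}

\subsection{Growing common chains for strong signals}

The test below stops as soon as it has found too many common chains, because this is itself evidence of correlation. We therefore never need to bound their number under $\cH_1$.

\begin{proof}[Proof of Theorem~\ref{thm:strong}(i)]
Use Section~\ref{sec:chains} with $h=2\Delta+1$, $\Lambda=\Lambda_0$ and $K=\lceil A(\Ks+\log n)\rceil$, where $A\ge1$ is a constant. Proposition~\ref{prop:null} gives
\[
\E_\cQ|\mathcal Z_i|\le e^{C_1K}A^{-(1-b)(i-h)/2},\qquad C_1\triangleq C_0(1+\log\Lambda_0).
\]
The constant $C_1$ does not depend on $A$. We may thus fix $A$ so large that $\E_\cQ|\mathcal Z_K|\le e^{-K}$.

List $\mathcal Z_h,\mathcal Z_{h+1},\dots,\mathcal Z_K$ in turn. Every element of $\mathcal Z_{i+1}$ extends an element of $\mathcal Z_i$, and there are at most $s^2K^\Delta$ extensions to try. Stop and declare $\cH_1$ as soon as a list has more than $nKe^{C_1K}$ elements. If this never happens, declare $\cH_1$ exactly when $\mathcal Z_K\ne\emptyset$. The running time is $n^{O(1)}e^{C_1K}=n^{O(1)}e^{O(\Ks)}$. By Markov's inequality, the type I error is at most $1/n+e^{-K}$.

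Under $\cP$ we have $|\sS|\ge N$ with probability $1-o(1)$. Given such a $\pi$, the intersection graph on $N$ vertices of $\sS$ has law $\cG(N,q)$. With probability $1-o(1)$, Proposition~\ref{prop:exist}(i) provides $J$ and $x$ with $(J,x,\pi(x))\in\mathcal Z_K$. The test then declares $\cH_1$, whether or not it stops early.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Suppose first that $n/s\le(\log n)^{O(1)}$. Then $s^2q=n^{2-a-o(1)}$ and $\mu=1/a+O(\log\log n/\log n)$, so
\[
\Ks\asymp\bigl(\rho^2(s/n)^{2a}\bigr)^{-1/(1-a)},
\]
and both claims follow from Theorem~\ref{thm:strong}. The first condition of the corollary forces this case. A polynomial of a smaller sample is also a polynomial of a larger one, so for the second claim we may replace $s$ by $\max\{s,\lceil n(\log n)^{-1/a}\rceil\}$.
\end{proof}

\subsection{From induced subgraphs to snowball samples}

In an induced sample, every vertex of a chain must be sampled in both graphs, and this costs a factor $\theta^2$ at each step. In a snowball sample only the first $h$ vertices pay this cost. We choose them to form a rare subgraph, so that few chains need to be explored.

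\begin{proof}[Proof of Theorem~\ref{thm:adaptive}(i)]
Here $b=a$ and $q=n^{-a+o(1)}$. Use Section~\ref{sec:chains} for the whole graphs, with $s=r=n$ and $\delta=(1-a)/2$. Then $\Ks=(\log n)^{o(1)}$.

\emph{Parameters.} Fix an integer $k$ so large that $h\triangleq\lfloor ak/(1-a)\rfloor+1$ satisfies $h\ge2\Delta+1$ and $h+k\le\binom h2$. Then
\[
\zeta\triangleq h-a(h+k)\in(0,1-a].
\]
By Lemma~\ref{lem:aux}(b) there is a balanced graph $F$ on $[h]$ with $h+k$ edges. Set
\[
s_0=\lceil n^{1-\zeta/(3h)}\rceil,\qquad\Lambda=\log\log n,\qquad K=\Bigl\lceil\frac{4C_0}{1-a}\cdot\frac{\log n}{\log\log n}\Bigr\rceil .
\]
Note that $\Lambda^K=n^{o(1)}$ and $\bar\rho^{\,-K}=n^{o(1)}$.

\emph{The test.} In each graph separately, sample $s_0$ uniform vertices and list all embeddings $(x_1,\dots,x_h)$ of $F$ into this initial sample. For $i=h+1,\dots,K$, list all $i$-chains that begin with one of these embeddings, and sample the last vertex of each. This can be done because the neighborhoods of $x_1,\dots,x_{i-1}$ determine all extensions, and $x_i$ is a neighbor of $x_{i-1}$. Stop and declare $\cH_0$ if more than $s_0$ chains are listed in either graph. Otherwise declare $\cH_1$ exactly when some $K$-shape is listed in both graphs. The running time is polynomial, and at most $2s_0\le n^{1-c}$ vertices are sampled in each graph, where $c=\zeta/(4h)$.

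\emph{Early stopping.} Under either hypothesis, each graph has law $\cG(n,p)$. The edges of $F$ lie inside $[h]$ and those of a shape do not. So the expected number of $i$-chains that begin with an embedding of $F$ into the initial sample is at most
\[
s_0^hp^{h+k}\cdot n^{i-h}K^{L_i}p^{E_i}
=n^{2\zeta/3+o(1)}\,\bar\rho^{\,-E_i}(nq)^{i-h}\beta^{-L_i}
\le n^{2\zeta/3+o(1)}\beta ,
\]
by~\eqref{eq:chords}. Since $\beta\le1/q$ and $\zeta\le1-a$, the sum over $i$ is at most $n^{1-(1-a)/3+o(1)}=o(s_0)$. The test therefore stops early with probability $o(1)$.

\emph{Type I error.} A shape listed in both graphs gives an element of $\mathcal Z_K$. We have $\log(K/\Ks)=(1+o(1))\log\log n$, so Proposition~\ref{prop:null} yields $\E_\cQ|\mathcal Z_K|\le n^{C_0-2C_0+o(1)}=o(1)$.

\emph{Type II error.} With probability $1-o(1)$, the initial samples overlap in at least $s_0^2/(2n)$ vertices. Since $(s_0^2/n)^hq^{h+k}=n^{\zeta/3+o(1)}$, Lemma~\ref{lem:aux}(c) shows that the intersection graph on this overlap contains an embedding $(x_1,\dots,x_h)$ of $F$ with probability $1-o(1)$. Let $W$ consist of $N=\lfloor n/2\rfloor$ vertices outside the initial sample of $\bG_1$. The choice of the embedding involves no pair that meets $W$. By Proposition~\ref{prop:exist}(ii), with probability $1-o(1)$ the embedding extends to a $K$-chain in the intersection graph. Unless the test stops early, the shape of this chain is listed in both graphs.
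\end{proof}

\section{Discussion}

\emph{One scale for both bounds.}
In the strong-signal regime, $\Ks$ is the size at which subgraphs with $\mu$ edges per vertex first appear in the intersection graph of the samples. Below this size they are absent and can be removed from the low-degree expansion, and the sparser subgraphs carry too little signal. Above it they exist, and some of them can be built one vertex at a time. The search must cope with $n^{O(1)}e^{O(\Ks)}$ partial chains before the chance ones die out.

\emph{The role of the design.}
Theorem~\ref{thm:adaptive} shows that the choice of which vertices to sample can matter more than their number. We have not optimized the exponent $c$, and we do not know the smallest snowball sample that allows polynomial time.

\emph{What remains open.}
For $p=1/2$, fixed $\rho$ and $s=n^{1-o(1)}$, the two parts of Theorem~\ref{thm:weak} do not match, and the polynomial-time threshold is not determined. The case $a=1$ is not treated here. It is also natural to ask whether the correspondence on the overlap can be recovered in time $n^{O(1)}e^{O(\Ks)}$, and whether the lower bounds can be derived from a standard average-case assumption.

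\appendix

\section{Proof of Proposition~\ref{prop:exist}}\label{app:exist}

We define a random chain. First choose its shape by treating $t=h+1,\dots,K$ in order. Call a position $j\le t-2$ \emph{open} if it is the earlier endpoint of fewer than $2\Delta$ of the chords chosen so far. At most $\Delta(t-2)$ chords have been chosen, so at least $(t-2)/2\ge\max\{\Delta,t/4\}$ positions are open. Join $t$ to a uniform set of $d_t$ open positions. Whatever the past, any $k$ given positions are all chosen with probability at most $(4\Delta/t)^k$. The resulting shape has maximum degree at most $3\Delta+2$.

Next, place the positions on distinct uniform vertices of $W$, independently of the shape. In the rooted setting, the first $h$ positions are placed on $x_1,\dots,x_h$ instead. Let $\Phi$ be the resulting edge set.

For an edge set $A$, let $v_W(A)$ count its vertices in $W$, and let $\comp(A)$ count its components that lie entirely in $W$.

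\begin{lemma}\label{lem:spread}
For every edge set $A$,
\[
q^{-|A|}\,\P[A\subseteq\Phi]\le(16\Delta)^{|A|}\Bigl(\frac2\Lambda\Bigr)^{v_W(A)}\Bigl(\frac\Lambda{Nq}\Bigr)^{\comp(A)} .
\]
\end{lemma}

We prove Lemma~\ref{lem:spread} in Appendix~\ref{app:spread}. Define
\[
X\triangleq q^{-E_K}\sum_{\Phi_0}\P[\Phi=\Phi_0]\,\mathbf 1\{\Phi_0\subseteq\Gamma\}.
\]
Then $\E X=1$, and $X>0$ implies that $\Gamma$ has a $K$-chain of the required kind. With $\Phi'$ an independent copy of $\Phi$,
\[
\E X^2=\E\,q^{-|\Phi\cap\Phi'|}=\E\sum_{A\subseteq\Phi\cap\Phi'}(q^{-1}-1)^{|A|}\le\max_{\Phi_0}\sum_{A\subseteq\Phi_0}q^{-|A|}\,\P[A\subseteq\Phi],
\]
where $\Phi_0$ ranges over the possible values of $\Phi$.

Fix $\Phi_0$. The later endpoint of each of its edges is in $W$, and each vertex is the later endpoint of at most $\Delta+1$ edges. Hence $v_W(A)\ge|A|/(\Delta+1)$ for $A\subseteq\Phi_0$. A given vertex lies in at most $(3\Delta+2)^{2j}$ connected subgraphs of $\Phi_0$ with $j$ edges, since each is traced by a closed walk of length $2j$ from that vertex. The bound of Lemma~\ref{lem:spread} is multiplicative over components, so its sum over all $A\subseteq\Phi_0$ is at most the exponential of its sum over connected nonempty $A$. Therefore
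\begin{equation}\label{eq:second}
\E X^2\le\exp\Bigl(\eta(\Lambda)\Bigl(h_0+\frac{K\Lambda}{Nq}\Bigr)\Bigr),\qquad
\eta(\Lambda)\triangleq\sum_{j\ge1}\Bigl[16\Delta(3\Delta+2)^2\Bigl(\frac2\Lambda\Bigr)^{\frac1{\Delta+1}}\Bigr]^j,
\end{equation}
where $h_0=h$ in the rooted setting and $h_0=0$ in the free setting. Note that $\eta(\Lambda)\to0$ as $\Lambda\to\infty$, and choose $\Lambda_0\ge3$ with $\eta(\Lambda_0)\le1$. Recall that $Nq\ge n^\delta/3$ and $\P[X>0]\ge1/\E X^2$.

In case (ii), the right side of~\eqref{eq:second} tends to one, which proves the claim. The same holds in case (i) when $K\le n^{\delta/2}$.

It remains to treat case (i) with $K>n^{\delta/2}$. Now~\eqref{eq:second} gives $\P[X>0]\ge\exp(-O(Kn^{-\delta}))$. Let $\mathcal A$ be the set of graphs on $W$ that miss more than $m$ edges of every possible $\Phi_0$. If $\Gamma\supseteq\Phi_0$, then every graph in $\mathcal A$ differs from $\Gamma$ on more than $m$ of the $E_K$ pairs in $\Phi_0$. So the convex distance from $\Gamma$ to $\mathcal A$ is at least $m/\sqrt{E_K}$ whenever $X>0$. By Lemma~\ref{lem:aux}(d),
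\[
\P[\Gamma\in\mathcal A]\le\frac{\exp(-m^2/(4E_K))}{\P[X>0]}
\le\exp\Bigl(-\Omega\Bigl(\frac K{\log^2n}\Bigr)+O(Kn^{-\delta})\Bigr)=o(1).\tag*{\qed}
\]

\section{Proof of Lemma~\ref{lem:spread}}\label{app:spread}

If $A\subseteq\Phi$, then each vertex $u$ of $A$ occupies a position $\tau(u)\in[K]$. The \emph{type} of $\tau$ records, for every edge of $A$, which endpoint is later and whether the edge is a path edge or a chord. There are at most $4^{|A|}$ types. Fix a type that can occur, and let $k_u$ be the number of chords of $A$ whose later endpoint is $u$.

A given $\tau$ of this type can occur only if $k_u\le d_{\tau(u)}$ whenever $k_u>0$. Since $K\le N/2$, the probability that it occurs and $A\subseteq\Phi$ is at most
\[
(2/N)^{v_W(A)}\prod_u(4\Delta/\tau(u))^{k_u}.
\]
After multiplication by $q^{-|A|}$, this is at most $(4\Delta)^{|A|}2^{v_W(A)}\prod_uz_u$. Here $z_u=1$ for a root, and for $u\in W$,
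\[
z_u=N^{-1}q^{-\epsilon_u}(\tau(u)q)^{-k_u},
\]
where $\epsilon_u\in\{0,1\}$ indicates whether $u$ is the later endpoint of a path edge of $A$. Because $\tau(u)q\le1$, we have $z_u\le w_{\tau(u)}$ when $\epsilon_u=1$. We also have $z_u\le q\,w_{\tau(u)}$ when $\epsilon_u=0$ and $k_u>0$.

The path edges of $A$ split its vertices into \emph{runs}, which are paths, possibly single vertices, occupying consecutive positions. The runs are determined by the type, and $\tau$ is determined by the position of the first vertex of each run. Consider a run with $j$ vertices in $W$. We bound the product of $z_u$ over the run, summed over its starting position, using Lemma~\ref{lem:profile} and $Kq\beta=1$. There are three cases.
\begin{itemize}
\item \emph{The first vertex is a root.} Its position is fixed. If $j>0$, the other vertices occupy an interval starting at $h+1$. The contribution is at most $\Lambda^{-j}$.
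\item \emph{The first vertex $u$ is in $W$ and $k_u>0$.} All positions of the run exceed $h$. The contribution is at most $K\cdot q\beta\Lambda^{-j}=\Lambda^{-j}$.
\item \emph{The first vertex $u$ is in $W$ and $k_u=0$.} Then $z_u=1/N$, and the other positions exceed $h$. The contribution is at most $K\cdot N^{-1}\beta\Lambda^{-(j-1)}=\Lambda^{-j}\cdot\Lambda/(Nq)$.
\end{itemize}
In each component that lies in $W$, the earliest vertex starts a run of the third kind. Since $\Lambda\le Nq$, the product over all runs is at most $\Lambda^{-v_W(A)}(\Lambda/(Nq))^{\comp(A)}$. Summing over the types proves the lemma.\qed

\section{Auxiliary Lemmas}

We used the following known results. A graph is \emph{balanced} if no subgraph has a larger ratio of edges to vertices.

\begin{lemma}\label{lem:aux}
\leavevmode
\begin{enumerate}
\item[(a)] {\rm\cite[Lemma 8]{HY26}} For a pair $(X,Y)$ of corresponding edge indicators under $\cH_1$, we have $\E\log\ell(X,Y)=I$ and $\Var[\log\ell(X,Y)]\le(2+\log(1+\gamma))I$.
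\item[(b)] {\rm\cite{RV86}} If $1\le v-1\le j\le\binom v2$, there is a balanced graph with $v$ vertices and $j$ edges.
\item[(c)] {\rm\cite{ER60}} If $F$ is a fixed balanced graph with $v$ vertices and $j$ edges, and $N^vq^j\to\infty$, then $\cG(N,q)$ contains a copy of $F$ with probability $1-o(1)$.
\item[(d)] {\rm\cite[Theorem 4.1.1]{Tal95}} Let $Y$ have finitely many independent coordinates. For a set $\mathcal A$ of outcomes, define the convex distance
\[
d(Y,\mathcal A)=\sup_{\alpha\ge0,\ \|\alpha\|_2=1}\ \inf_{y\in\mathcal A}\ \sum_i\alpha_i\mathbf 1\{Y_i\ne y_i\}.
\]
Then $\P[Y\in\mathcal A]\,\P[d(Y,\mathcal A)\ge u]\le e^{-u^2/4}$ for all $u\ge0$.
\end{enumerate}
\end{lemma}

\end{document}
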